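\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Standing waves of periodic nonlinear Schr\"odinger equations with frequency in the spectrum. Spectral edges and band interiors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Localized standing waves of the nonlinear Schr\"odinger equation with a periodic potential are well studied for frequencies in a spectral gap. Bartsch and Ding constructed such waves at one edge of a gap and left open whether they have finite mass. We show that they do, for every periodic potential, if the exponent $p$ of the nonlinearity is below $2+4/d$. At a non-degenerate edge in dimension $d\le3$ this is sharp: for $p\ge 2+4/d$ and a generic nonlinearity, every such wave has infinite mass. For nonlinearities vanishing to a high enough order, we also prove existence at the opposite edge (non-degenerate, $d\ge3$) and, for every periodic potential with $d\ge2$, at all frequencies in the spectrum outside a discrete set.
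\end{abstract}

\section{Introduction}

Let
\[
L=-\Delta+V(x)
\]
be a Schr\"odinger operator in $\R^d$ with a real, bounded, \textbf{$\Z^d$-periodic} potential. Nonlinear standing waves $e^{-iEt}u(x)$ in this medium are described by the equation
\begin{equation}\label{E:nls}
(L-E)u=\pm g(x,u),
\end{equation}
where $g$ is periodic in $x$, has the sign of $u$, and is $o(|u|)$ at $u=0$. A \textbf{localized solution} is a real bounded function $u\in H^2_{loc}(\R^d)$ that solves (\ref{E:nls}) and tends to zero at infinity. Its \textbf{mass} $\int u^2dx$ is finite exactly when $u\in H^1(\R^d)$. We write $\jb x=(1+|x|^2)^{1/2}$ and $2^*=2d/(d-2)$, with $2^*=\infty$ for $d\le2$.

The spectrum $\sigma(L)$ consists of \textbf{bands}, which may be separated by \textbf{gaps}. For $E$ in a gap, exponentially decaying solutions exist for a wide class of nonlinearities \cite{AL,KS,Pankov}. These are the gap solitons of nonlinear optics. Much less is known when $E\in\sigma(L)$.

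If $E$ is a \textbf{spectral edge}, we choose the sign in $A=\pm(L-E)$ so that
\begin{equation}\label{E:edge}
0\in\sigma(A),\qquad \sigma(A)\cap(-\delta_0,0)=\emptyset\quad\text{for some }\delta_0>0.
\end{equation}
Then (\ref{E:nls}) takes one of the two forms
\begin{align}
Au+g(x,u)&=0,\label{E:first}\\
Au-g(x,u)&=0.\label{E:second}
\end{align}
Bartsch and Ding \cite{BD} found a nonzero localized solution of (\ref{E:first}) at the lower edge of a finite gap. They assume that $V$ and $g$ are continuous, that $g$ has subcritical power bounds from above and below, and that
\begin{equation}\label{E:AR}
ug(x,u)\ge\tau\int_0^ug(x,t)\,dt\quad\text{for some }\tau>2.
\end{equation}
Their solution lies in a space larger than $H^1$, and they left open whether its mass is finite. Later work \cite{WZ,YCD,Med} relaxes the conditions on $g$, but also uses larger spaces. For (\ref{E:second}), we know of no general existence theorem at an internal edge. Inside the bands, solutions are known for constant $V$ \cite{Gut,EW}. Mandel \cite{Mandel} extended this to periodic operators with regular, positively curved Fermi surfaces, which is a strong restriction on $V$ and $E$. This text addresses all three situations.

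We need a few notions of Floquet theory (see \cite{Kuch}). Let $W=[0,1)^d$, $B=[-\pi,\pi]^d$, $\T=\R^d/\Z^d$ and $D=-i\nabla$. The operator $L$ is the direct integral over $k\in B$ of its \textbf{fibers} $L(k)=(D+k)^2+V$, which act on $\T$. Their eigenvalues $\lam_1(k)\le\lam_2(k)\le\dots$ are the \textbf{band functions}. We call an edge \textbf{non-degenerate} if the following holds.

\medskip
\noindent{\bf Assumption A}
{\em
\begin{description}
\item[A1] Modulo $2\pi\Z^d$, there are only finitely many real points $k_1,\dots,k_m$ at which $A(k)$ has the eigenvalue zero, and it is simple at each of them.
\item[A2] The eigenvalue $\mu_j(\xi)$ of $A(k_j+\xi)$ that vanishes at $\xi=0$ has a positive definite Hessian $H_j$ there.
\end{description}}

This is automatic for $d=1$. For $d\ge2$, Tao and Yang \cite{TY} have recently shown that it holds at all gap edges of a generic $V\in L^\infty(\T)$. If the edge is attained only at $\pm k_1$, then the Hessians coincide, since band functions are even.

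Let $\cP$ be the separable Banach space of real functions $\G(x,u)$ such that $\G$ and $\jb u\p_u\G$ extend continuously to $\T\times[-\infty,\infty]$. Let $\cP_+$ be its open subset where $\inf\G>0$. Our first result answers the question of Bartsch and Ding.

\begin{theorem}\label{T:mass}
Let $A$ satisfy (\ref{E:edge}), let $2<p<2^*$, and let $g=\G(x,u)|u|^{p-2}u$, where $\G$ lies between two positive constants. Let $u$ be any localized solution of (\ref{E:first}).
\begin{enumerate}
\item If $p<2+4/d$, then $u\in H^1(\R^d)$. No assumption on the edge is needed.
\item Under Assumption A, $|u(x)|\le C\jb x^{-2/(p-2)}$. If in addition $d\ge3$ and $H_1=\dots=H_m$, then also $|u(x)|\le C\jb x^{2-d}$. In this case $u\in H^1(\R^d)$ for all $p$ when $d\ge5$, and for $p=3$ when $d=4$.
\item Let Assumption A hold, and let either $d\le3$ and $p\ge2+4/d$, or $d=4$ and $p>3$. Then for all $\G$ in a residual subset of $\cP_+$, every nonzero localized solution has infinite mass. If $d=1$, this holds for every $\G$.
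\end{enumerate}
\end{theorem}

The three statements cover all pairs $(d,p)$. Condition (\ref{E:AR}) holds in a neighborhood of each $\G\in\cP_+$ that does not depend on $u$, so for continuous $V$ they apply to the solutions of \cite{BD}. In particular, for $p<2+4/d$ there are solitons of finite mass whose frequency belongs to the continuous spectrum.

For the second result, we say that $g$ has \textbf{order $p$} if it is measurable and periodic in $x$, continuous and strictly increasing in $u$, satisfies (\ref{E:AR}), and
\[
c\min(|u|^p,|u|^q)\le ug(x,u)\le C\min(|u|^p,|u|^q)
\]
for some $q\le p$ with $2<q<2^*$. For $d=2$ this includes all pure powers.

\begin{theorem}\label{T:exist}
Let $V$ be real, bounded and periodic.
\begin{enumerate}
\item Let $d\ge2$. There is a set $\Theta\subset\R$ without finite accumulation points such that each $E\in\sigma(L)\setminus\Theta$ has an exponent $p_0<\infty$ with the following property. For every $g$ of order $p>p_0$ and either sign, equation (\ref{E:nls}) has a nonzero localized solution $u\in L^p(\R^d)$.
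\item Let $d\ge3$ and let $E$ be an edge satisfying Assumption A. Then (\ref{E:second}) has such a solution for every $g$ of order $p>2^*$.
\end{enumerate}
\end{theorem}

The main idea comes from the work of Kuchment and Raich \cite{KR} on Green's functions at a spectral edge. A smooth spectral projector splits off the branch of the dispersion relation that touches the edge. The rest of the operator has a rapidly decaying inverse, and so the behavior at infinity is decided by a scalar Fourier multiplier. We apply this splitting to a nonlinear solution. Its envelope then behaves like a solution of $\Delta w=|w|^{p-2}w$, whose decay is classical \cite{Veron}. Envelope equations are familiar for small solitons near an edge (e.g., \cite{DU}), but our solutions are small only at infinity. Inside the bands we again split the operator into branches, and use subanalytic geometry in place of curvature.

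Section \ref{S:floquet} contains the reduction. Theorems \ref{T:mass} and \ref{T:exist} are proved in Sections \ref{S:mass} and \ref{S:exist}. Section \ref{S:remarks} lists what remains open.

\section{A Floquet reduction to scalar equations}\label{S:floquet}

In this section Assumption A is in force, and $N$ denotes an arbitrarily large number. We fix $\chi\in C_0^\infty(\{|z|<1\})$ equal to $1$ for $|z|\le1/2$, with $0\le\chi\le1$.

\subsection{Envelopes}

\begin{defn}
An operator $K$ is \textbf{almost local} if
\[
\|1_{W+\g}K1_{W+\g'}\|_{L^\infty\to L^\infty}\le C_N\jb{\g-\g'}^{-N}\quad\text{for all $N$ and }\g,\g'\in\Z^d.
\]
\end{defn}
Such operators act on functions of polynomial growth and preserve power decay.

For small $\xi$, let $\vp_j(\xi,\cdot)$ be an eigenfunction of $A(k_j+\xi)$ with eigenvalue $\mu_j(\xi)$, normalized in $L^2(\T)$ and smooth in $\xi$. By elliptic regularity it is smooth with values in $C(\T)$. Put $\psi_j(x)=e^{ik_j\cdot x}\vp_j(0,x)$. Take a real $\eta\in C_0^\infty(\R^d)$ with small support, equal to $1$ near $0$. We redefine $\mu_j$ off $\supp\eta$ so that it is smooth, positive for $\xi\ne0$, and equal to $1$ for large $\xi$. Then $\mu_j(D)$ is the convolution with the sum of $\delta$ and a Schwartz function, and it annihilates affine functions.

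The \textbf{envelopes} of $u$ are the functions
\begin{gather*}
T_ju(z)=\int t_j(z-y,y)u(y)\,dy,\\
t_j(z,y)=\frac1{(2\pi)^d}\int e^{i\xi\cdot z}\eta(\xi)e^{-ik_j\cdot y}\overline{\vp_j(\xi,y)}\,d\xi.
\end{gather*}
The kernel $t_j$ is a Schwartz function of $z$, uniformly in $y$, and
\begin{equation}\label{E:mean}
\int t_j(z,y)\,dz=\overline{\psi_j(y)}.
\end{equation}
Hence $\p^\beta T_j$ and $T_j^*$ are almost local. The next lemma is the reduction of \cite{KR}, written in the $x$-variables.

\begin{lemma}\label{L:red}
There is an almost local operator $K$ such that
\[
T_jA=\mu_j(D)T_j,\qquad AT_j^*=T_j^*\mu_j(D),\qquad I-\sum_jT_j^*T_j=KA=AK.
\]
These identities hold on functions $u$ of polynomial growth. Where $A$ is applied first, $Au$ is assumed to be of polynomial growth too.
\end{lemma}
\begin{proof}
The Fourier transform of $T_ju$ at $\xi$ is $\eta(\xi)$ times the inner product of $u$ with the Bloch wave $e^{i(k_j+\xi)\cdot x}\vp_j(\xi,x)$. This gives the first two identities in $L^2$. It also shows that $T_j^*T_j$ has the fibers $\eta(k-k_j)^2P_j(k)$, where $P_j(k)$ projects onto $\vp_j(k-k_j,\cdot)$. Define $K$ by its fibers
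\[
K(k)=A(k)^{-1}\Big(I-\sum_j\eta(k-k_j)^2P_j(k)\Big).
\]
Near $k_j$ this is the reduced resolvent, and elsewhere $A(k)$ is invertible. So $K(k)$ is smooth in $k$, and by elliptic regularity this holds in the operator norm of $L^\infty(\T)$. The blocks of $K$ are the Fourier coefficients of the smooth periodic function $e^{ik\cdot x}K(k)e^{-ik\cdot x}$, and thus decay rapidly. The extension to growing functions follows by inserting $\chi(x/R)$, using the interior gradient estimate, and letting $R\to\infty$.
\end{proof}

\subsection{A mean value inequality}

\begin{lemma}\label{L:mv}
Let $u$ and $Au$ be bounded, and put $w_j=T_ju$.
\begin{enumerate}
\item For all $x$ and all $\rho\ge1$,
\begin{equation}\label{E:mv}
|u(x)|\le C\rho^{-d}\int_{|y-x|<4\rho}|u|\,dy+C\rho^2\sup_{|y-x|<4\rho}|Au|+C_{N,u}\,\rho^{-N}.
\end{equation}
\item If $u=O(r^{-a})$ and $Au=O(r^{-a-2})$ as $r=|x|\to\infty$, then
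\begin{gather*}
w_j=O(r^{-a}),\qquad\nabla w_j=O(r^{-a-1}),\qquad\nabla^2w_j=O(r^{-a-2}\log r),\\
u=\sum_jw_j\psi_j+O(r^{-a-1}).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $j$. Let $e_\rho$ be the inverse Fourier transform of the compactly supported function $(1-\chi(\rho\xi))/\mu(\xi)-1$. By A2, $\p^\beta(1/\mu)=O(|\xi|^{-2-|\beta|})$ for bounded $\xi$. A dyadic partition in $\xi$ therefore writes $e_\rho$ as a sum of terms $e^{(s)}$, $s=1,2,4,\dots\le C\rho$, with
\begin{equation}\label{E:dyadic}
|\p^\beta e^{(s)}(z)|\le C_{\beta,N}\,s^{2-d-|\beta|}\jb{z/s}^{-N}.
\end{equation}
Put $G_\rho=\chi(z/\rho)e_\rho$. Summing (\ref{E:dyadic}), we see that the $L^1$ norms of $G_\rho$, $\nabla G_\rho$, $\nabla^2G_\rho$ are $O(\rho^2)$, $O(\rho)$, $O(\log2\rho)$, and that $\p^\beta(e_\rho-G_\rho)=O(\rho^{2-d-|\beta|})$. Consider
\[
\Pi_\rho:=\delta-\mu(D)(\delta+G_\rho)=\rho^{-d}\check\chi(z/\rho)+\mu(D)(e_\rho-G_\rho).
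\]
Since $|\mu(D)h|\le C\sup|\nabla^2h|$, the second expression gives $\p^\beta\Pi_\rho=O(\rho^{-d-|\beta|})$. The first gives $\p^\beta\Pi_\rho=O(|z|^{-N})$ for $|z|\ge2\rho$. With $F=TAu=\mu(D)w$ we have
\begin{equation}\label{E:rep}
w=\Pi_\rho*w+F+G_\rho*F.
\end{equation}
Insert (\ref{E:rep}) into $u=\sum T_j^*w_j+KAu$. Truncating $T_j$, $T_j^*$ and $K$ at distance $\rho$ costs $O(\rho^{-N})$, and (\ref{E:mv}) follows. The bounds on $w_j$ follow by differentiating (\ref{E:rep}) and taking $\rho=r/10$. They imply, by (\ref{E:mean}), that $T_j^*w_j=w_j\psi_j+O(r^{-a-1})$.
\end{proof}

\subsection{The Green's operator in weighted spaces}

Let $d\ge2$. Put $n=1$ if $d=2$ and $n=0$ otherwise, and let $b=d-2+n$. We write $[f]_i$ for the supremum of $|f|$ over the shell $2^i\le\jb x<2^{i+1}$, $i\ge0$. Let $\ell(f)$ be the finite list of moments
\[
\int z^\beta\,T_jf(z)\,dz,\qquad|\beta|\le n,\quad 1\le j\le m.
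\]
By (\ref{E:mean}), it includes the numbers $\int f\overline{\psi_j}\,dx$.

\begin{lemma}\label{L:green}
Let $\sum_i2^{(b+2)i}[f]_i<\infty$. The equation $Au=f$ has a solution $u=o(|x|^{-b})$ if and only if $\ell(f)=0$. This solution is unique, and
\begin{equation}\label{E:green}
2^{bl}[u]_l\le C\sum_i\min(1,2^{i-l})\,2^{(b+2)i}[f]_i.
\end{equation}
\end{lemma}
\begin{proof}
Uniqueness follows from (\ref{E:mv}) as $\rho\to\infty$. An almost local operator $K'$ satisfies $[K'f]_l\le C_N\sum_i2^{-N|i-l|}[f]_i$. Since $b+2=d+n$, the moments of $F_j=T_jf$ therefore converge absolutely.

Suppose $u$ exists, and let $|\beta|\le n$. Pair the equation $\mu_j(D)T_ju=F_j$ with $z^\beta\chi(z/R)$. As $\mu_j(-D)$ annihilates affine functions, $\mu_j(-D)(z^\beta\chi(z/R))$ is $O(R^{n-2})$ for $R/4\le|z|\le2R$ and $O((R+|z|)^{-N})$ elsewhere. The pairing is thus $o(R^{d-b+n-2})=o(1)$, and $\ell(f)=0$.

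Conversely, let $\ell(f)=0$. Define the \textbf{reduced Green's function} $G_j$ as the inverse Fourier transform of $1/\mu_j-1$. For $d=2$ we replace $e^{i\xi\cdot z}$ by $e^{i\xi\cdot z}-1$ in this integral. Then $\mu_j(D)(\delta+G_j)=\delta$. As in (\ref{E:dyadic}), $|\p^\beta G_j|\le C\jb z^{2-d-|\beta|}$ whenever $d+|\beta|>2$. By Lemma \ref{L:red},
\[
u=\sum_jT_j^*(F_j+G_j*F_j)+Kf
\]
solves $Au=f$. Since the moments vanish, the kernel $G_j(x-y)$ may be replaced by
\[
G_j(x-y)-\sum_{|\beta|\le n}(-y)^\beta\p^\beta G_j(x).
\]
Let $x$ lie in the $l$th shell, and integrate the modulus of this kernel over the $i$th shell. For $i\le l-2$, Taylor's formula gives the bound $C4^i2^{(b+1)(i-l)}$. For $i>l-2$, direct integration gives $C4^i2^{b(i-l)}$; when $d=2$ one uses $|G_j(x-y)-G_j(x)|\le C+C|\log(\jb{x-y}/\jb x)|$. This proves (\ref{E:green}), whose right hand side tends to zero as $l\to\infty$.
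\end{proof}

\section{The mass of solutions at a spectral edge}\label{S:mass}

Let $u$ be as in Theorem \ref{T:mass}. We put
\[
\alpha=\frac2{p-2},\qquad Q(x)=\G(x,u)|u|^{p-2}\ge0,
\]
so that $Au+Qu=0$ and $Q\to0$ at infinity.

\subsection{An arbitrary edge}

The gap can replace the maximum principle in a Keller--Osserman type estimate.

\begin{lemma}\label{L:KO}
If $|x_0|=4R$ is large, then $\int_{|x-x_0|<R}|u|^pdx\le CR^{d-p\alpha}$.
\end{lemma}
\begin{proof}
By (\ref{E:edge}), $-t\le Ct^2/(1+|t|)$ on $\sigma(A)$. The form domain of $|A|$ is $H^1$, so
\begin{equation}\label{E:gap}
-(Av,v)\le C\|Av\|_{H^{-1}}^2,\qquad v\in H^1(\R^d).
\end{equation}
Take $v=\zeta u$, where $\zeta=\chi((x-x_0)/2R)^s$ and the integer $s$ satisfies $2s-4\ge4s/p$. Then
\begin{align*}
-(Av,v)&=\int\zeta^2Qu^2\mp\int|\nabla\zeta|^2u^2,\\
Av&=-\zeta Qu\mp\big(2\dv(u\nabla\zeta)-u\Delta\zeta\big).
\end{align*}
Hence (\ref{E:gap}) yields
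\[
\int\zeta^2Qu^2\le C\int\zeta^2Q^2u^2+C\int\big(|\nabla\zeta|^2+|\Delta\zeta|^2\big)u^2.
\]
For large $R$ the first term on the right is absorbed by the left. Also $|\nabla\zeta|^2+|\Delta\zeta|^2\le CR^{-2}\zeta^{4/p}$. By H\"older's inequality, $I=\int\zeta^2|u|^p$ satisfies $I\le CR^{-2+d(1-2/p)}I^{2/p}$, which is the claim.
\end{proof}

It follows that $\int_{R<|x|<2R}u^2\le CR^{d-2\alpha}$. This is summable over dyadic $R$ when $p<2+4/d$, which proves statement 1 of Theorem \ref{T:mass}. In the rest of this section Assumption A holds.

\subsection{Pointwise decay}

We prove that
\begin{equation}\label{E:point}
|u(x)|\le C\jb x^{-\alpha},\quad\text{and hence}\quad Q(x)\le C\jb x^{-2},
\end{equation}
by a standard point selection argument (cf.\ \cite{PQS}). Let $|x_0|=4R$ be large and $u(x_0)\neq0$. Let $x_1$ maximize $(R-|x-x_0|)^\alpha|u(x)|$ over $|x-x_0|\le R$. Put $s=R-|x_1-x_0|$ and $M=|u(x_1)|$. It suffices to bound $s^\alpha M$. Note that $|u|\le2^\alpha M$ for $|x-x_1|\le s/2$.

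Take $\rho=\ve M^{-1/\alpha}$ with a small fixed $\ve$. If $4\rho\ge s/2$, we are done. Otherwise apply (\ref{E:mv}) at $x_1$, with $N>\alpha$. The second term is at most $C\ve^2M$, and the third is $o(M)$ as $R\to\infty$. Both can be absorbed. H\"older's inequality and Lemma \ref{L:KO} then give $M^p\rho^d\le CR^{d-p\alpha}$, that is, $(R^\alpha M)^{p-d/\alpha}\le C$. The exponent is positive because $p<2^*$. This proves (\ref{E:point}).

\subsection{The case of equal Hessians}

Let $d\ge3$, $H_j=H$ and $\Delta_H=\frac12\dv H\nabla$. Suppose that $u=O(r^{-a})$ for some $a\ge\alpha$. By (\ref{E:point}), $Au=O(r^{-a-2})$, so Lemma \ref{L:mv} applies to $w=(w_1,\dots,w_m)$. To remove the oscillations of $Qu$, we average $w$ over the intermediate scale $r^{1/2}$. Fix $\varrho\in C_0^\infty$ with $\varrho\ge0$ and $\int\varrho=1$, and put
\[
\mathrm{Av}_x(h)=\int\varrho(z)\,h(x+|x|^{1/2}z)\,dz,\qquad\tilde w(x)=\mathrm{Av}_x(w).
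\]
For $|y-x|\le Cr^{1/2}$, Lemma \ref{L:mv} gives
\begin{equation}\label{E:U}
u(y)=U(y)+O(r^{-a-1/2}),\qquad U(y):=\sum_j\tilde w_j(x)\psi_j(y).
\end{equation}
Up to errors $O(r^{-a-5/2}\log r)$, we now have
\begin{align*}
\Delta_H\tilde w_j&\approx\mathrm{Av}_x(\Delta_Hw_j)\approx-\mathrm{Av}_x(\mu_j(D)w_j)=\mathrm{Av}_x(T_j(Qu))\\
&\approx\mathrm{Av}_x(\overline{\psi_j}Qu)\approx\mathrm{Av}_x(\overline{\psi_j}QU).
\end{align*}
The first step is the chain rule. In the second, the symbol of $\mu_j(D)+\Delta_H$ vanishes to third order. By Taylor's formula the error is controlled by three derivatives, and we let one of them fall on the averaging kernel. The last two steps use (\ref{E:mean}) and (\ref{E:U}).

Multiply by $\overline{\tilde w_j}$ and sum over $j$. For large $r$,
\begin{equation}\label{E:kato}
\mathrm{Re}\,\big(\Delta_H\tilde w\cdot\overline{\tilde w}\big)\ge\mathrm{Av}_x(Q|U|^2)-Cr^{-a-7/3}|\tilde w|.
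\end{equation}
Since $Q\ge0$, Kato's inequality gives $\Delta_H|\tilde w|\ge-Cr^{-a-7/3}$ in the sense of distributions. Let $s=|H^{-1/2}x|$ and $a'=\min(a+\frac14,d-2)$. Outside a large ball we compare $|\tilde w|$, which tends to zero, with a multiple of $s^{-a'}$ if $a'<d-2$, and of $s^{2-d}-s^{2-d-1/12}$ if $a'=d-2$. The maximum principle gives $\tilde w=O(r^{-a'})$. By (\ref{E:U}), $u=O(r^{-a'})$. Starting from $a=\alpha$, we reach $u=O(r^{2-d})$ in finitely many steps. For $d\ge5$ this is square integrable.

Let finally $d=4$ and $p=3$, so that $a=\alpha=2$. Then $Q\ge c|U|-Cr^{-5/2}$ near $x$. Since $\mathrm{Av}_x(\psi_i\overline{\psi_j})\to\delta_{ij}$, we have $\mathrm{Av}_x(|U|^3)\ge c|\tilde w|^3$ for large $r$. So (\ref{E:kato}) gives
\[
c|\tilde w|^2\le\Delta_H|\tilde w|+Cr^{-13/3}.
\]
Test this with $\chi(x/R)-\chi(x/R_0)$ for a fixed large $R_0$. As $\tilde w=O(r^{-2})$, the right hand side stays bounded when $R\to\infty$. Thus $\tilde w$ is square integrable at infinity, and so is $u$ by (\ref{E:U}). Statement 2 is proved.

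\subsection{Solutions of finite mass decay faster}

Let $d$ and $p$ be as in statement 3, and suppose that $u\in L^2$. Put $\ve_i=2^{id/2}[u]_i$. Apply (\ref{E:mv}) with $\rho=\theta|x|$ and use (\ref{E:point}). This gives
\[
\ve_l\le c_l+C\theta^2\max_{|i-l|\le2}\ve_i,
\]
where $(c_l)\in\ell^2$ and $C$ does not depend on $\theta$. Since $\ve_l\le C2^{ld/2}$, for small $\theta$ we can iterate this inequality, and we obtain $(\ve_l)\in\ell^2$. Consequently the numbers
\[
\omega_i:=4^i[Q]_i\le C2^{i(2-d(p-2)/2)}\ve_i^{p-2}
\]
tend to zero. They are summable, except possibly when $d=3$ and $p=10/3$.

If $d=1$, this means that $\int\jb xQ\,dx<\infty$. At an edge the monodromy matrix has the double eigenvalue $1$ or $-1$. So the Cauchy kernel of $A$ is $O(\jb{x-y})$, and no nonzero solution of $Av=0$ tends to zero at $+\infty$. Variation of constants gives $|u(x)|\le C\int_x^\infty\jb yQ|u|\,dy$ for $x>0$. Hence $u$ vanishes on a half-line, and $u\equiv0$.

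Now let $2\le d\le4$. Then $b=d/2$ for $d=2,4$, and $b=1<d/2$ for $d=3$. In each case Lemma \ref{L:green} applies to $f=-Qu$ and gives
\begin{equation}\label{E:loop}
[u]_l\le C\sum_i\min(1,2^{i-l})\,2^{b(i-l)}\omega_i[u]_i.
\end{equation}
Fix $a\in(d/2,b+1)$. For an integer $t$, let
\[
M_t=\sup_l\,2^{ld/2+(a-d/2)\min(l,t)}[u]_l<\infty.
\]
Multiply (\ref{E:loop}) by the weight in $M_t$. The $i$th term is then at most $C\kappa_{l-i}\omega_iM_t$, where $\kappa_s=2^{-(b+1-a)s}$ for $s\ge0$ and $\kappa_s=2^{(d/2-b)s}$ for $s<0$. The sequence $\kappa$ is bounded, and it is summable if $d=3$. So for large $i_0$ the terms with $i>i_0$ contribute at most $M_t/2$. The remaining terms contribute a constant independent of $l$ and $t$. Letting $t\to\infty$, we conclude that
\begin{equation}\label{E:fast}
u=O(|x|^{-a})\quad\text{for every }a<b+1.
\end{equation}

\subsection{Generic absence of such solutions}

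We keep $2\le d\le4$ and fix $a\in(d/2,b+1)$, so that $a(p-2)>2$. Consider the real separable Banach spaces
\[
Y=\{f\in C(\R^d):\jb x^{a+2}f\to0\},\qquad X=\{u\in C(\R^d):\jb x^au\to0,\ Au\in Y\},
\]
with the weighted supremum norm and the graph norm. By Lemma \ref{L:green}, $A:X\to Y$ is injective with range $\ker\ell\ne Y$. It is therefore a Fredholm operator of \textbf{negative index}, as is the Laplacian in such spaces \cite{McOwen}.

By (\ref{E:fast}), nonzero solutions of finite mass are zeros of the map
\[
\Phi:(X\setminus\{0\})\times\cP_+\to Y,\qquad\Phi(u,\G)=Au+\G(x,u)|u|^{p-2}u.
\]
The derivative $g_u$ is continuous, and $\jb x^2g_u(x,u(x))\to0$ at infinity, uniformly for $(u,\G)$ in bounded sets. Hence $\Phi$ is of class $C^1$. By the Arzel\`a--Ascoli theorem, multiplication by $g_u$ is compact from $X$ to $Y$. Thus $\p_u\Phi=A+g_u$ also has negative index.

Here and below we use the operator $S=(L+c_0)^{-1}$, $c_0=\|V\|_\infty+1$. Its kernel is nonnegative and dominated by that of $(1-\Delta)^{-1}$.

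\begin{lemma}\label{L:onto}
The full derivative of $\Phi$ is onto at each zero of $\Phi$.
\end{lemma}
\begin{proof}
The range is closed, as it contains the range of a Fredholm operator. Let $\phi\in Y^*$ annihilate it. Then $\phi$ is a measure with $\int\jb x^{-a-2}d|\phi|<\infty$. For a continuous compactly supported $f$ we have $Sf\in X$. The relation $\phi((A+g_u)Sf)=0$ has the form $\phi(f)=\phi(h\,Sf)$ with a fixed bounded function $h$. By Fubini's theorem, $\phi$ is absolutely continuous.

Variations of $\G$ show that the finite measure $|u|^{p-2}u\,\phi$ has zero image under the map
\[
\R^d\ni x\mapsto(x\bmod\Z^d,\ u(x))\in\T\times\R.
\]
The functions $u$ and $u(\cdot+\g)-u$, $\g\ne0$, solve linear Schr\"odinger equations with bounded potentials. None of them vanishes identically, since $u\ne0$ and $u\to0$. Their zero sets therefore have measure zero \cite{dFG}. So the above map is injective on a Borel set of full measure. It follows that $|u|^{p-2}u\,\phi=0$, and then $\phi=0$.
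\end{proof}

We finish with the usual transversality argument (cf.\ \cite{ST}). By Lemma \ref{L:onto}, $\Phi^{-1}(0)$ is a separable $C^1$ manifold. Its projection to $\cP_+$ is a Fredholm map with the same index as $\p_u\Phi$. This index is negative, so every point is critical. By Smale's theorem \cite{Smale}, the critical values of a $C^1$ Fredholm map of negative index form a meager set. Theorem \ref{T:mass} is proved.

\section{Existence of solutions}\label{S:exist}

In both parts of Theorem \ref{T:exist} we have to solve $Au=g(x,u)$ with $A=\pm(L-E)$. We first construct a right inverse of $A$.

\subsection{The exceptional frequencies}

We call a set or function \textbf{definable} if it is globally subanalytic, and use the following facts \cite{vdDM}. This class is closed under Boolean operations and projections. The sets in a definable family have a bounded number of connected components. The boundary of a definable subset of $\R^d$ has dimension less than $d$. A definable function of $\ve>0$ that tends to zero with $\ve$ is $O(\ve^c)$ for some $c>0$.

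Locally, the band functions are ordered eigenvalues of analytic Hermitian matrices. They are thus Lipschitz and definable on $B$. Fix $n$. Up to a null set, $B$ is a finite disjoint union of open definable sets $\Omega$ on each of which the set $\{i:\lam_i(k)=\lam_n(k)\}$ is constant. On $\Omega$, the eigenvalue $\lam=\lam_n$ and its spectral projector $P(k)$ are analytic. Let $\mathfrak d(k)$ be the least of the numbers $1$, $\dist(k,\p\Omega)$, and the distance from $\lam(k)$ to the rest of $\sigma(L(k))$. This function is positive, Lipschitz and definable on $\Omega$. Perturbation theory gives
\begin{equation}\label{E:pert}
\|\nabla P(k)\|+|\nabla^2\lam(k)|\le C/\mathfrak d(k).
\end{equation}

We put into $\Theta$, for all $n$ and $\Omega$, the endpoints of the $n$th band and the numbers $E$ such that
\begin{enumerate}
\item[(a)] $\lam\to E$ and $\nabla\lam\to0$ along some sequence in $\Omega$, or
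\item[(b)] the set $\{k\in\p\Omega:\lam(k)=E\}$ has dimension $d-1$.
\end{enumerate}
A differentiable definable function on a bounded open set has finitely many values of type (a) \cite{Kurdyka}. There are finitely many of type (b), because $\dim\p\Omega\le d-1$. All these numbers lie in the $n$th band, so $\Theta$ has no finite accumulation points. A similar set of thresholds appears in the weighted $L^2$ theory of G\'erard and Nier \cite{GN}.

Let $d\geq2$ and $E\notin\Theta$. For $t$ near $E$ we have $|\nabla\lam|\ge c$ on $\Sigma_t=\{k\in\Omega:\lam(k)=t\}$. For a unit vector $e$, let $Y_e(k)$ be its component orthogonal to $\nabla\lam(k)$.

\begin{lemma}\label{L:area}
The areas of $\Sigma_t$ are bounded for $t$ near $E$. For some $c>0$ the set
\[
Z(t,e,\ve)=\{k\in\Sigma_t:\min(\mathfrak d(k),|Y_e(k)|)\le2\ve\}
\]
has area $O(\ve^c)$ as $\ve\to0$, uniformly in $e$ and in $|t-E|\le\ve$.
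\end{lemma}
\begin{proof}
Let $\pi_i$ be the projections onto the coordinate hyperplanes. The finite fibers of $\pi_i$ on $Z$ have bounded cardinality. The area formula thus bounds the area of $Z$ by $C\sum_i|\pi_iZ|$. The same applies to $\Sigma_t$.

If $\pi_iZ$ contains no coordinate cube of side $s$, then $|\pi_iZ|\le Cs$. Indeed, keep only the points that start a segment of length $s$ lying in the set and parallel to the first axis. Each line meets the set in a bounded number of intervals, so we lose measure $O(s)$. Repeating this for the other axes leaves the empty set.

Let $s(\ve)$ be the supremum of the sides of cubes contained in the sets $\pi_iZ(t,e,\ve)$. This function is definable, so it suffices to show that $s(\ve)\to0$. If not, pass to a sequence $\ve\to0$ along which $i$ is fixed, while $e$ and the cubes converge. Then a cube lies in the projection of
\[
\{k\in\p\Omega:\lam(k)=E\}\cup\{k\in\Sigma_E:Y_e(k)=0\}.
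\]
By (b), the second set has dimension $d-1$. So $\Sigma_E$ contains an open piece of a hyperplane with normal $e$.

By analytic Fredholm theory, $L(k)-E$ is then non-invertible on the complexified hyperplane and on all its $2\pi\Z^d$-translates. If $e\cdot\Z^d$ is dense in $\R$, this extends to all real, and hence all complex, $k$. Otherwise $e$ is proportional to an integer vector, and $e^\perp$ contains a nonzero integer vector. In both cases $L(k)-E$ is non-invertible on a complex line $k^0+z\g$, with $k^0$ real and $\g\in\Z^d\setminus\{0\}$. The argument of Thomas \cite{Thomas} rules this out. Moving $k^0$ along the line, we may assume that $k^0\cdot\g=\pi$. All eigenvalues of the normal operator $(D+k^0+iy\g)^2$ then have modulus at least $2\pi|y|$. Since $V$ is bounded, $L(k^0+iy\g)-E$ is invertible for large $y$.
\end{proof}

\subsection{A right inverse}

\begin{prop}\label{P:block}
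Let $E$ be as in either part of Theorem \ref{T:exist}, and let $\phi\in C_0^\infty(-1,1)$ be odd. There is $\varkappa>0$ such that
\[
\big\|1_{W+\g}\,h^{-1}\phi(A/h)\,1_{W+\g'}\big\|_{L^2\to L^2}\le Ch^\varkappa
\]
for all $0<h\le1$ and $\g,\g'\in\Z^d$. At a non-degenerate edge one can take $\varkappa=d/2-1$.
\end{prop}
\begin{proof}
We may assume that $\g'=0$ and $h$ is small. The block equals, up to a shift,
\[
(2\pi)^{-d}\int_Be^{ik\cdot\g}\,e^{ik\cdot x}h^{-1}\phi(A(k)/h)e^{-ik\cdot x}\,dk.
\]
At a non-degenerate edge the integrand vanishes unless $k$ is within $C\sqrt h$ of some $k_j$. This gives $Ch^{d/2-1}$.

For $E\notin\Theta$, the block is a fixed finite linear combination of integrals
\[
\int_\Omega h^{-1}\phi\big((\lam(k)-E)/h\big)e^{ik\cdot\g}\tilde P(k)\,dk,\qquad\tilde P=e^{ik\cdot x}Pe^{-ik\cdot x}.
\]
Write $\g=|\g|e$ and take $\ve=h^{1/8}$. Let $\zeta=\zeta_0(\min(\mathfrak d,|Y_e|)/\ve)$, where $\zeta_0$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. By the coarea formula and Lemma \ref{L:area}, the part of the integral with the factor $1-\zeta$ is $O(\ve^c)$.

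The part with the factor $\zeta$ has a Lipschitz integrand supported in a compact subset of $\Omega$ of volume $O(h)$. There $|\nabla\zeta|\le C\ve^{-2}$, by (\ref{E:pert}). We integrate by parts once, in one of two ways.

Let $|\g|\le h^{-1/2}$. Since $\phi$ is odd, $\phi=\phi_1'$ with $\phi_1\in C_0^\infty(-1,1)$, and
\[
h^{-1}\phi((\lam-E)/h)=|\nabla\lam|^{-2}\,\nabla\lam\cdot\nabla\big[\phi_1((\lam-E)/h)\big].
\]
This gives the bound $Ch(|\g|+\ve^{-2})\le Ch^{1/2}$.

Let $|\g|>h^{-1/2}$. We use $e^{ik\cdot\g}=(i|\g||Y_e|^2)^{-1}Y_e\cdot\nabla e^{ik\cdot\g}$. The derivative along $Y_e$ annihilates functions of $\lam$. So the bound is $C|\g|^{-1}\ve^{-3}\le Ch^{1/8}$.
\end{proof}

For related decay estimates with subanalytic phases, see \cite{CM}. We now use dyadic interpolation, as in Tomas' restriction theorem. Let $\cL^r$ be the space of functions whose $L^2$ norms over the cubes $W+\g$ form an $\ell^r$ sequence, and let $r'$ denote the conjugate exponent. Put
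\[
p_0=2+2/\varkappa.
\]
At a non-degenerate edge, $p_0=2^*$.

Take an even $\theta\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and let $\phi(t)=(\theta(t)-\theta(2t))/t$. Define
\[
R_0=A^{-1}(1-\theta(A))+\sum_{h=1,\frac12,\frac14,\dots}h^{-1}\phi(A/h).
\]
The first term is bounded in $L^2$. The term with index $h$ has norm $O(h^{-1})$ in $\cL^2$ and $O(h^\varkappa)$ from $\cL^1$ to $\cL^\infty$. Its norm from $\cL^{r'}$ to $\cL^r$ is thus $O(h^{\varkappa(1-2/r)-2/r})$. Therefore
\begin{equation}\label{E:LAP}
R_0:\cL^{r'}\to\cL^r\quad\text{is bounded for every }r>p_0.
\end{equation}
The operator $R_0$ is real, symmetric and commutes with lattice shifts. Since $L$ has no eigenvalues \cite{Thomas}, $\theta(A/h)\to0$ strongly, and so $AR_0=I$.

Let $g$ have order $p>p_0$, and put $\mathcal Z=L^{p'}\cap L^{q'}$, so that $\mathcal Z^*=L^p+L^q$.

\begin{lemma}\label{L:R}
There is a bounded real symmetric operator $R:\mathcal Z\to\mathcal Z^*$ that commutes with lattice shifts and has the following properties.
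\begin{enumerate}
\item $AR=I$. The norms $\|Rv\|_{H^1(W+\g)}$ are at most $C\|v\|_{\mathcal Z}$ and tend to zero as $\g\to\infty$.
\item If $v_i$ is bounded in $\mathcal Z$ and $v_i(\cdot+\g_i)\rightharpoonup0$ for every sequence $\g_i\in\Z^d$, then $(Rv_i,v_i)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $\nu>d/2$ and write $A=\pm(S^{-1}-\kappa)$, $\kappa=c_0+E$. Put
\[
R=\pm\sum_{l=1}^{2\nu}\kappa^{l-1}S^l+\kappa^{2\nu}S^\nu R_0S^\nu.
\]
The sum telescopes under $A$, so $AR=I$. Since $2<q<2^*$, each $S^l$ maps $L^{q'}$ to $H^1\subset L^q$. The kernel of $S^\nu$ is bounded and decays exponentially. Thus $S^\nu$ maps $L^{p'}$ to $\cL^{p'}$, and $\cL^p$ to $L^p$. By elliptic regularity, for $f\in\cL^p$ the local $H^1$ norms of $S^\nu f$ form an $\ell^p$ sequence. With (\ref{E:LAP}) this proves boundedness and statement 1.

In statement 2, the sequences $S^lv_i$ are bounded in $H^1$, and by Rellich's theorem they tend to zero in $\cL^\infty$. By Lions' lemma \cite[Lemma 1.21]{Willem}, they tend to zero in $L^q$. Moreover, $S^\nu v_i$ is bounded in $\cL^{p'}$, so it tends to zero in $\cL^{r'}$ for $p_0<r<p$. It remains to apply (\ref{E:LAP}).
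\end{proof}

\subsection{The dual variational problem}

The last step follows the dual method of \cite{AL,EW}. Let $f(x,\cdot)$ be the inverse function of $g(x,\cdot)$, and $\Psi(x,v)=\int_0^vf(x,t)\,dt$. Both $\Psi$ and $vf$ are comparable to $|v|^{p'}+|v|^{q'}$, and (\ref{E:AR}) gives $\Psi\ge(1-1/\tau)vf$. Consider the $C^1$ functional
\[
J(v)=\int\Psi(x,v)\,dx-\tfrac12(Rv,v),\qquad v\in\mathcal Z.
\]
Since $p',q'<2$, it has a positive lower bound on a small sphere about $0$. The spectrum of $A$ contains positive numbers, so there is a real $w\in C_0^\infty$ with $(Aw,w)>0$. For $v=Aw$ we have $(Rv,v)=(Aw,w)>0$, and hence $J(tv)\to-\infty$. The mountain pass theorem \cite{Willem} gives a sequence with $J(v_i)\to c>0$ and $J'(v_i)\to0$. It is bounded, because
\[
J(v_i)-\tfrac12J'(v_i)v_i\ge\Big(\frac12-\frac1\tau\Big)\int v_if(x,v_i)\,dx.
\]

If $(Rv_i,v_i)\to0$, then $\int v_if(x,v_i)\to0$ and $J(v_i)\to0$, which is impossible. By Lemma \ref{L:R}, after lattice shifts and along a subsequence, $v_i\rightharpoonup v\ne0$. Then $Rv_i\to u:=Rv$ in $L^2_{loc}$, while $f(x,v_i)-Rv_i\to0$ in $\mathcal Z^*$. Along a further subsequence, $v_i\to g(x,u)$ almost everywhere. Hence
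\[
Au=v=g(x,u),\qquad u\ne0.
\]
The local $H^1$ norms of $u$ tend to zero at infinity, and $|g|\le C|u|^{q-1}$ with $q<2^*$. By elliptic regularity, $u$ is bounded and tends to zero. A bounded element of $L^p+L^q$ lies in $L^p$. Theorem \ref{T:exist} is proved.

\section{Final remarks}\label{S:remarks}
\begin{itemize}
\item For cubic nonlinearities ($p=4$), Theorem \ref{T:mass} gives finite mass when $d=1$. When $d=2,3$ and the edge is non-degenerate, it gives infinite mass generically.
\item Theorem \ref{T:mass} leaves two situations undecided. One is a degenerate edge with $p\ge2+4/d$. The other is an edge with unequal Hessians when $d\ge5$ and $p\ge2+4/d$, or $d=4$ and $p=3$. The envelopes then satisfy a system to which Kato's inequality does not apply.
\item Lemma \ref{L:onto} uses perturbations of $\G$ that depend on $u$. For $d\ge2$ we do not claim that statement 3 of Theorem \ref{T:mass} holds for a residual set of coefficients $\G(x)$ alone.
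\item The exponent $2^*$ in Theorem \ref{T:exist} cannot be lowered for all edges. For $V=0$, $E=0$ and $g=|u|^{p-2}u$ with $p<2^*$, Pohozaev's identity excludes nonzero localized solutions in $L^p$. Likewise, statement 1 of that theorem fails for $d=1$ and $V=0$, as the first integral of the equation shows.
\item Inside the bands our exponent $p_0$ depends on $V$ and $E$ and is not explicit. We prove nothing there about nonlinearities of lower order, or about the interior frequencies that belong to $\Theta$.
\item The estimate (\ref{E:LAP}) may be of independent use. It allows band crossings and vanishing curvature on the Fermi surface.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AL} S. Alama and Y. Y. Li, Existence of solutions for semilinear elliptic equations with indefinite linear part, J. Differential Equations 96 (1992).
\bibitem{BD} T. Bartsch and Y. Ding, On a nonlinear Schr\"odinger equation with periodic potential, Math. Ann. 313 (1999).
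\bibitem{CM} R. Cluckers and D. J. Miller, Bounding the decay of oscillatory integrals with a constructible amplitude function and a globally subanalytic phase function, J. Fourier Anal. Appl. 22 (2016).
\bibitem{DU} T. Dohnal and H. Uecker, Coupled mode equations and gap solitons for the 2D Gross--Pitaevskii equation with a non-separable periodic potential, Phys. D 238 (2009).
\bibitem{vdDM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996).
\bibitem{EW} G. Ev\'equoz and T. Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, Adv. Math. 280 (2015).
\bibitem{dFG} D. G. de Figueiredo and J.-P. Gossez, Strict monotonicity of eigenvalues and unique continuation, Comm. Partial Differential Equations 17 (1992).
\bibitem{GN} C. G\'erard and F. Nier, The Mourre theory for analytically fibered operators, J. Funct. Anal. 152 (1998).
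\bibitem{Gut} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation, Math. Ann. 328 (2004).
\bibitem{KS} W. Kryszewski and A. Szulkin, Generalized linking theorem with an application to a semilinear Schr\"odinger equation, Adv. Differential Equations 3 (1998).
\bibitem{Kuch} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53 (2016).
\bibitem{KR} P. Kuchment and A. Raich, Green's function asymptotics near the internal edges of spectra of periodic elliptic operators. Spectral edge case, Math. Nachr. 285 (2012).
\bibitem{Kurdyka} K. Kurdyka, On gradients of functions definable in o-minimal structures, Ann. Inst. Fourier 48 (1998).
\bibitem{Mandel} R. Mandel, The limiting absorption principle for periodic differential operators and applications to nonlinear Helmholtz equations, Comm. Math. Phys. 368 (2019).
\bibitem{McOwen} R. C. McOwen, The behavior of the Laplacian on weighted Sobolev spaces, Comm. Pure Appl. Math. 32 (1979).
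\bibitem{Med} J. Mederski, Solutions to a nonlinear Schr\"odinger equation with periodic potential and zero on the boundary of the spectrum, Topol. Methods Nonlinear Anal. 46 (2015).
\bibitem{Pankov} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, Milan J. Math. 73 (2005).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007).
\bibitem{ST} J.-C. Saut and R. Temam, Generic properties of nonlinear boundary value problems, Comm. Partial Differential Equations 4 (1979).
\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965).
\bibitem{TY} Z. Tao and M. Yang, Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate, arXiv:2608.30189.
\bibitem{Thomas} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973).
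\bibitem{Veron} L. V\'eron, Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\R^N$, Ann. Mat. Pura Appl. 127 (1981).
\bibitem{Willem} M. Willem, Minimax Theorems, Birkh\"auser, 1996.
\bibitem{WZ} M. Willem and W. Zou, On a Schr\"odinger equation with periodic potential and spectrum point zero, Indiana Univ. Math. J. 52 (2003).
\bibitem{YCD} M. Yang, W. Chen and Y. Ding, Solutions for periodic Schr\"odinger equation with spectrum zero and general superlinear nonlinearities, J. Math. Anal. Appl. 364 (2010).
\end{thebibliography}

\end{document}
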